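\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wed}{{\textstyle\bigwedge}}

\begin{document}

\title{Periodic local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the periodicity conjecture for local algebras over algebraically closed fields of positive characteristic. We also show that, in contrast to $p$-groups with periodic cohomology, periodic local algebras admit no bound on the period and no bound on the number of generators. In characteristic $0$ their periods are exactly the even numbers. In characteristic $p$ we construct, for every $c\ge 1$, symmetric local algebras of period $2p^c$ whose quivers have $c+1$ loops. The same construction shows that in positive characteristic every algebra with radical square zero is a quotient of a periodic algebra.
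\end{abstract}

\maketitle

\section*{Introduction and the main results}

We work over an algebraically closed field $K$. Apart from some auxiliary rings, our algebras are finite-dimensional, unital, basic and connected, and modules are left modules. We write $\Omega M$ for the kernel of a projective cover of a module $M$. A non-zero module is \emph{periodic} if $\Omega^nM\cong M$ for some $n\ge1$, and the least such $n$ is its \emph{period}. An algebra $\Lambda$ is \emph{periodic of period $n$} if it has this property as a module over $\Lambda^e=\Lambda\otimes_K\Lambda^{\op}$. The simple module of a local algebra $\Lambda$ is denoted by $K$. The \emph{complexity} of a local algebra $\Lambda\neq K$ is the least $d$ such that $\dim\Ext^i_\Lambda(K,K)=O(i^{d-1})$.

Two problems have guided the work on periodic algebras (see the survey \cite{ES2}). The first is to describe them. The answers obtained so far concern special classes, and are very restrictive. For instance, the self-injective algebras for which $\Omega^3$ agrees with the Nakayama functor on simple modules are the deformed preprojective algebras of generalized Dynkin type \cite{BES}. Bia\l kowski \cite{B} showed that the preprojective algebras among them have proper socle deformations only in characteristic $2$. The second problem is the \emph{periodicity conjecture} of Erdmann and Skowro\'nski, which predicts that an algebra is periodic as soon as its simple modules are. Green, Snashall and Solberg \cite{GSS} proved this up to a twist by an automorphism. Enomoto \cite{En} has recently found a counterexample, so the question is now for which algebras the conjecture holds.

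We study both problems for local algebras. Our first result settles the second one in positive characteristic.

\begin{mthm}\label{thm1}
Assume that $K$ has characteristic $p>0$, and let $\Lambda$ be a local algebra whose simple module is periodic of period $n$. Then $\Lambda$ is a periodic algebra. If $\dim\Lambda>2$, its period is $np^k$ for some $k\ge0$.
\end{mthm}

The model for the first problem is the theorem of Artin and Tate that a $p$-group with periodic cohomology is cyclic or generalized quaternion \cite[Chapter XII]{CE}. Further periodic local algebras are the truncated polynomial algebras, the local algebras of quaternion type \cite{Er,ES1}, and the contraction algebras of simple threefold flops \cite{DW}, now classified by Brown and Wemyss \cite{BW1,BW2}. All of these have period dividing $4$ and at most two generators, and we know of no earlier example outside these bounds. We show that neither bound holds in general.

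\begin{mthm}\label{thm2}
Let $\lambda\in K$ be a root of unity of order $m\ge2$. Then
\[
 A(\lambda)=K\langle x,y\rangle/(yx-\lambda xy,\ y^m-x^{m+1})
\]
is a symmetric local algebra of dimension $(m+1)^2$, and both $A(\lambda)$ and its simple module have period $2m$. If $K$ has characteristic $0$, the periods of the periodic local algebras are precisely the even positive integers.
\end{mthm}

The algebra $A(-1)$ is the contraction algebra of Laufer's flop \cite{DW}.

To obtain more generators we use a construction peculiar to characteristic $p>0$. Let $c\ge1$ and $q=p^c$. We regard a matrix $D=(d_{ij})\in M_c(K)$ as the bilinear form $D(\xi,\eta)=\sum d_{ij}\xi_i\eta_j$ on $K^c$. A subspace of $K^c$ is \emph{rational} if it is spanned by vectors from $\bF_p^c$. We define the \emph{defect} of $D$ by
\[
 \dfc D=\max_{U\text{ rational}}\dim\{\xi\in U : D(\xi,U)=0\}.
\]
Fix $\theta_1,\dots,\theta_c\in K$ linearly independent over $\bF_p$. Let $f_i$ be the linear combination of $X,X^p,\dots,X^{p^{c-1}}$ with $f_i(\theta_j)=d_{ij}$ for all $j$. We denote by $\Lambda(D)$ the algebra with generators $t,\gamma_1,\dots,\gamma_c$ and relations
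\begin{gather*}
 t^{q^2}=0,\qquad \gamma_i\gamma_j=\gamma_j\gamma_i,\\
 \gamma_it=t(1+\theta_it^{q-1})^{q+1}\gamma_i,\qquad
 \gamma_i^p=1+t^{q^2}f_i(t^{1-q}).
\end{gather*}
In the last relation, $t^{q^2}f_i(t^{1-q})$ is to be expanded as a polynomial in $t$.

\begin{mthm}\label{thm3}
Assume that $K$ has characteristic $p>0$, and let $c\ge1$.
\begin{enumerate}[(i)]
\item $\Lambda(D)$ is a symmetric local algebra of dimension $p^{3c}$, and its Gabriel quiver has $c+1$ loops.
\item The complexity of $\Lambda(D)$ is $1+\dfc D$.
\item $\Lambda(D)$ is periodic if and only if $\dfc D=0$. In this case both $\Lambda(D)$ and its simple module have period $2p^c$.
\item The matrices of defect $0$ form a dense open subset of $M_c(K)$.
\end{enumerate}
\end{mthm}

For $c\ge2$ these algebras are wild, since their quivers have at least three loops. An equivariant form of the construction gives our last result.

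\begin{mthm}\label{thm4}
If $K$ has positive characteristic, then every algebra with radical square zero is a quotient of a periodic algebra. In particular, every finite quiver is a subquiver of the Gabriel quiver of a periodic algebra.
\end{mthm}

Thus there are no forbidden subquivers for periodic algebras in positive characteristic. We do not know whether periodic local algebras in characteristic $0$ can have more than two generators. The periodicity conjecture for local algebras in characteristic $0$ also remains open; there we prove only that the square of the twist is unipotent.

The proof of Theorem~\ref{thm1} adapts the trace argument of Lenzing \cite{L}. For Theorem~\ref{thm3} we use an equivariant version of the resolutions of Shamash \cite{Sh} and Eisenbud \cite{Ei}, together with rank varieties \cite{AS,C}. The role of rational subspaces is suggested by Quillen's work on extraspecial $2$-groups \cite{Q}. The difference is that our form $D$ need not be defined over $\bF_p$, so it may be non-degenerate on every rational subspace.

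Section~\ref{sec:twist} determines the twist of a local algebra modulo the radical square, and Section~\ref{sec:two} treats the algebras $A(\lambda)$. A class of crossed products containing the algebras $\Lambda(D)$ is introduced in Section~\ref{sec:crossed}. Their simple modules are resolved in Section~\ref{sec:res}, and their complexities and periods are computed in Section~\ref{sec:period}. The four theorems are deduced in Section~\ref{sec:last}.

\section{The twist of a local algebra}\label{sec:twist}

Let $\Lambda$ be a local algebra with radical $J$. Let $P_\bullet$ be its minimal projective bimodule resolution, and put $M_i=\Omega^i_{\Lambda^e}(\Lambda)$. The bimodules $P_i$ are direct sums of copies of $\Lambda\otimes_K\Lambda$, and each $M_i$ is free on either side. The complex $P_\bullet\otimes_\Lambda K$ is a minimal projective resolution of $K$, so
\begin{equation}\label{eq:syz}
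 M_i\otimes_\Lambda K\cong\Omega^iK .
\end{equation}
In particular, if $\Lambda$ is periodic, its period is a multiple of the period of $K$. Part (i) of the next proposition is the local case of \cite[Theorem 1.4]{GSS}.

\begin{prop}\label{prop:twist}
Assume that $\Omega^nK\cong K$ for some $n\ge1$.
\begin{enumerate}[(i)]
\item Any $\omega\in M_n\setminus JM_n$ is a basis of $M_n$ on either side. Hence the formula $\omega a=\sigma(a)\omega$ defines an automorphism $\sigma$ of $\Lambda$. If $\sigma^k=1$, then $M_{nk}\cong\Lambda$.
\item $\sigma(a)\equiv(-1)^na \pmod{J^2}$ for all $a\in J$.
\item If $\dim\Lambda>2$, then $n$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:syz}, $M_n$ has rank one on the right, and hence also on the left. The one-dimensional module $M_n/M_nJ$ is annihilated by $J$, so $JM_n\subseteq M_nJ$. Equality follows by comparing dimensions, which gives the first claim. Since $-\otimes_\Lambda M_n$ is a self-equivalence of the category of bimodules, we have $M_{i+n}\cong M_i\otimes_\Lambda M_n$. So $M_{nk}$ is $\Lambda$ twisted by $\sigma^k$.

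(ii) The ring $\bar\Lambda=\Lambda/J^2$ is commutative. Applying $\bar\Lambda\otimes_\Lambda-$ to
\[
 0\to M_n\to P_{n-1}\to\dots\to P_0\to\Lambda\to0
\]
gives an exact sequence of finitely generated free $\bar\Lambda$-modules. Right multiplication by $a\in J$ is an endomorphism of this sequence, so the alternating sum of its traces is zero in $\bar\Lambda$. Its trace on $\bar\Lambda\otimes_K\Lambda$ is the trace of a nilpotent $K$-linear map of $\Lambda$, which is zero. Its traces on the two end terms are the cosets of $\sigma(a)$ and $a$. Hence $(-1)^n\sigma(a)-a\in J^2$.

(iii) This follows from $\dim\Omega^nK\equiv(-1)^n\pmod{\dim\Lambda}$.
\end{proof}

\section{Algebras with two generators}\label{sec:two}

In this section $\lambda$ is a root of unity of order $m\ge2$, $A=A(\lambda)$ and $\delta=(m+1)^2$. We prove the following proposition.

\begin{prop}\label{prop:two}
The algebra $A$ is local and symmetric of dimension $\delta$, and its simple module has period $2m$.
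\end{prop}

The proof consists of two lemmas.

\begin{lem}
The monomials $x^iy^j$ with $0\le i,j\le m$ form a basis of $A$. The algebra $A$ is local and symmetric, the elements $x^m$ and $y^m$ are central, and $x^{m+1}y=y^{m+1}=0$.
\end{lem}

\begin{proof}
We compute in the quantum plane $K\langle x,y\rangle/(yx-\lambda xy)$, in which $x^m$ and $y^m$ are central. The commutator of $y$ with $z=y^m-x^{m+1}$ is $(1-\lambda)x^{m+1}y$. So the ideal $(z)$ contains the monomial ideal $I=(x^{m+1}y,\,y^{m+1},\,x^{2m+2})$. The elements $yz$, $zy$ and $x^{m+1}z$ lie in $I$, and $xz=zx$. Therefore $(z)$ is spanned by $I$ and $z,xz,\dots,x^mz$. This gives the basis, and shows that $A$ is local.

Let $\psi$ be the linear form taking the coefficient of $x^my^m$. For two basis elements, $\psi(x^iy^j\cdot x^ky^l)$ equals $\lambda^{-ij}=\lambda^{-kl}$ if $i+k=j+l=m$, and is zero otherwise. Hence $\psi$ is a symmetrizing form.
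\end{proof}

\begin{lem}
We have $\Omega^{2m}K\cong K$, and $\dim\Omega^iK=\delta+(-1)^i$ for $0<i<2m$.
\end{lem}

\begin{proof}
Define free modules $F_0=Ae_0$ and $F_{2m-1}=Ae'_m$, and for $1\le k\le m-1$ put
\[
 F_{2k-1}=Ae'_k\oplus Af'_k,\qquad F_{2k}=Ae_k\oplus Af_k .
\]
With the conventions $f_0=0$ and $f'_m=x^me'_m$, define $d:F_i\to F_{i-1}$ by
\begin{align*}
 d(e_k)&=x^me'_k-y^{m-k}f'_k, & d(f_k)&=y^ke'_k-\lambda^kxf'_k,\\
 d(e'_{k+1})&=xe_k-y^{m-k}f_k, & d(f'_{k+1})&=y^{k+1}e_k-x^myf_k .
\end{align*}
Here $1\le k\le m-1$ in the first line and $0\le k\le m-1$ in the second. The last formula is consistent with the convention on $f'_m$, because $x^{m+1}=y^m$. The relations of $A$ give
\begin{align*}
 d^2(e'_{k+1})&=(x^{m+1}-y^m)e'_k+(\lambda^ky^{m-k}x-xy^{m-k})f'_k=0,\\
 d^2(f'_{k+1})&=(\lambda^{k+1}x^{m+1}y-y^{m+1})f'_k=0,\\
 d^2(e_{k+1})&=(x^{m+1}-y^m)e_k=0,\\
 d^2(f_{k+1})&=(\lambda^{k+1}x^{m+1}y-y^{m+1})f_k=0 .
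\end{align*}

Put $C_i=F_i/d(F_{i+1})$, so that $C_0=K$. We claim that
\begin{equation}\label{eq:bound}
 \dim C_i\le\delta+(-1)^i\qquad\text{for }1\le i\le 2m-2 .
\end{equation}
The quotient of $C_{2k}$ by the submodule generated by $f_k$ is spanned by the $k+1$ elements $y^je_k$ with $0\le j\le k$. For the $k$ values $m-k<j\le m$ we have $x^my^jf_k=y^{j+k}e_k=0$ in $C_{2k}$. Hence $\dim C_{2k}\le(k+1)+(\delta-k)$.

The quotient of $C_{2k-1}$ by the submodule generated by $e'_k$ is spanned by the $m-k$ elements $y^jf'_k$ with $0\le j<m-k$. In $C_{2k-1}$ we have
\[
 y^mf'_k=x^my^ke'_k=\lambda^kx^{m+1}f'_k=\lambda^ky^mf'_k .
\]
Since $\lambda^k\ne1$, it follows that $x^my^je'_k=0$ for $k\le j\le m$. Hence $\dim C_{2k-1}\le(m-k)+\delta-(m-k+1)$, and \eqref{eq:bound} is proved.

Now $C_i$ maps onto $d(F_i)$, which has dimension $\dim F_{i-1}-\dim C_{i-1}$. By induction on $i$, using \eqref{eq:bound}, we obtain $\dim d(F_i)=\delta+(-1)^i$ for $1\le i\le2m-1$, and $C_i\cong d(F_i)$ for $1\le i\le 2m-2$. So the complex is exact at $F_1,\dots,F_{2m-2}$, and the kernel of $d$ on $F_{2m-1}$ has dimension one. All coefficients of $d$ lie in the radical, so this is the beginning of a minimal projective resolution of $K$.
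\end{proof}

\section{Crossed products over truncated polynomial algebras}\label{sec:crossed}

In Sections \ref{sec:crossed}--\ref{sec:period}, $K$ has characteristic $p>0$, and $E$ is an elementary abelian group of order $q=p^c>1$ with basis $g_1,\dots,g_c$. We use this basis to identify $E$ with $\bF_p^c\subseteq K^c$. We fix the following data:
\begin{enumerate}[(a)]
\item an action of $E$ on $O=K[[t]]$ by $K$-algebra automorphisms;
\item a matrix $D=(d_{ij})$ and elements $w_1,\dots,w_c\in K((t))$ such that $g_j(w_i)=w_i+d_{ij}$;
\item a non-zero $E$-invariant element $s\in t^2O$ such that $sw_i\in t^2O$ for all $i$.
\end{enumerate}

Let $\Pi$ be the free abelian group on $\gamma_1,\dots,\gamma_c$. It acts on $O$ through the map $\gamma_i\mapsto g_i$, and we let $B=O\rtimes\Pi$ be the skew group ring. The subring
\[
 P=O[\gamma_1^{\pm p},\dots,\gamma_c^{\pm p}]
\]
is commutative. The ring $B$ is a free $P$-module on the monomials $\gamma^a=\gamma_1^{a_1}\cdots\gamma_c^{a_c}$ with $0\le a_i<p$, and conjugation induces an action of $E$ on $P$. Put
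\[
 z_0=s,\qquad z_i=\gamma_i^p-1-sw_i\quad(1\le i\le c).
\]
Then $g_j(z_0)=z_0$ and $g_j(z_i)=z_i-d_{ij}z_0$. So the $K$-span $V$ of $z_0,\dots,z_c$ is stable under $E$, and $VB$ is a two-sided ideal of $B$. The algebra associated with the data is
\[
 \Lambda=B/VB .
\]

The sequence $z_1,\dots,z_c,z_0$ is regular in $P$, with quotient ring $R=O/sO$. Thus $\Lambda=\bigoplus_aR\gamma^a$ is a crossed product of $E$ over $R$. The ideal $t\Lambda=\Lambda t$ is nilpotent and $\Lambda/t\Lambda=KE$, so $\Lambda$ is local. Being a $p$-group, $E$ acts trivially on $O/t^2O$, and hence $\Lambda/t^2\Lambda\cong K[t]/(t^2)\otimes_KKE$. Therefore the Gabriel quiver of $\Lambda$ has $c+1$ loops.

\begin{lem}\label{lem:explicit}
The algebra $\Lambda(D)$ is associated with data as above, with the same matrix $D$. It is symmetric of dimension $q^3$.
\end{lem}

\begin{proof}
The polynomials $f_i$ exist and are unique, because a non-zero polynomial of degree less than $q$ cannot vanish on the $\bF_p$-span of the $\theta_j$. Let
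\[
 g_j(t)=t(1+\theta_jt^{q-1})^{1/(1-q)} .
\]
This is the unique element of $t+t^2O$ whose $(1-q)$-th power is $t^{1-q}+\theta_j$. So we obtain an action of $E$, and the elements $w_i=f_i(t^{1-q})$ satisfy (b). Put $\pi=\prod_{g\in E}g(t)$ and $s=\pi^q$. Then
\[
 s\in t^{q^2}(1+t^{q(q-1)}O),\qquad w_i\in t^{-(q-1)q/p}O .
\]
Hence (c) holds, $R=K[t]/(t^{q^2})$, and $sw_i=t^{q^2}w_i$ in $R$. Since $1/(1-q)=1+q+q^2/(1-q)$, we also have $g_j(t)=t(1+\theta_jt^{q-1})^{q+1}$ in $R$. Thus $\Lambda(D)$ maps onto $\Lambda$, which has dimension $q^3$. This map is bijective, because $\Lambda(D)$ is spanned by the $q^3$ elements $t^k\gamma^a$ with $k<q^2$.

The differential $\pi\,d(t^{1-q})=\pi t^{-q}\,dt$ is $E$-invariant, and $\pi t^{-q}$ is a unit of $O$. So
\[
 \psi(f)=\Res\big(fs^{-1}\pi\,d(t^{1-q})\big)
\]
defines an $E$-invariant linear form on $R$ which does not vanish on the socle. Extend it to $\Lambda$ by zero on $R\gamma^a$ for $a\ne0$. For $f,f'\in R$ and $\gamma\in\Pi$ we have
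\[
 \psi(f\gamma\cdot\gamma^{-1}f')=\psi(ff')=\psi(\gamma^{-1}f'\cdot f\gamma).
\]
It follows that $\psi$ is a symmetrizing form on $\Lambda$.
\end{proof}

\section{A projective resolution of the simple module}\label{sec:res}

Let $\Lambda$ be associated with data (a)--(c). Let $S=K[x_0,\dots,x_c]$, with all $x_i$ of degree $2$. We let $E$ act on $S$ by
\[
 g_j(x_0)=x_0+\sum_{i=1}^cd_{ij}x_i,\qquad g_j(x_i)=x_i\quad(i\ge1),
\]
so that the tensor $\sum_{i=0}^c z_i\otimes x_i$ is invariant. Put $N=\prod_{g\in E}g(x_0)$, an invariant of degree $2q$. Denote by $S_{<m}$ the set of polynomials of degree less than $m$ in the variable $x_0$. Finally, put $y_j=g_j-1\in KE$.

Let $M$ be a module over $K[x_1,\dots,x_c]\otimes_KKE$. We define
\[
 Y(M)=\wed(u_1,\dots,u_c)\otimes_KM,\qquad
 \partial=\sum_{j=1}^c\big(u_j\otimes y_j+u_j^*\otimes x_jy_j^{p-1}\big).
\]
Here $u_j$ has degree $1$ and acts by left multiplication, and $u_j^*$ is the corresponding contraction. We have $\partial^2=\sum x_jy_j^p=0$. This section reduces the homological algebra of $\Lambda$ to these complexes.

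\begin{prop}\label{prop:res}
\begin{enumerate}[(i)]
\item There are isomorphisms
\[
 \Ext^i_\Lambda(K,K)\cong H^i(Y(S))\oplus H^{i-1}(Y(S)).
\]
Under them, multiplication by $N$ is the Yoneda product with a class $\nu\in\Ext^{2q}_\Lambda(K,K)$.
\item The class $\nu$ lies in the image of the natural map $\Ext^{2q}_{\Lambda^e}(\Lambda,\Lambda)\to\Ext^{2q}_\Lambda(K,K)$.
\item If $\Omega^{2m}K\cong K$, then $H(Y(S_{<m}))$ is finite-dimensional.
\end{enumerate}
\end{prop}

We first describe a general construction. Let $\cB=\wed V\otimes_KB$ be the Koszul dg algebra, and write $\epsilon_v$ for the element of degree $1$ corresponding to $v\in V$. The elements $\epsilon_v$ commute with $O$, and
\[
 \epsilon_v^2=0,\qquad \gamma_j\epsilon_v=\epsilon_{g_j(v)}\gamma_j,\qquad d\epsilon_v=v .
\]
Every $\Lambda$-module is a dg $\cB$-module concentrated in degree $0$. Let $\Gamma$ be the graded dual of $S$. It carries compatible actions of $E$ and $S$, and each $x_i$ lowers the degree by $2$. For a dg $\cB$-module $X$, put
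\[
 F(X)=(X/VX)\otimes_K\Gamma,\qquad\text{with differential}\quad d\otimes1+\sum_{i=0}^c\epsilon_{z_i}\otimes x_i .
\]
Let $O$ act on the first factor and let $\Pi$ act diagonally. Then $P$ acts through the first factor, so $V$ acts as zero. Since $\sum z_i\otimes x_i$ is invariant, $F(X)$ is a complex of $\Lambda$-modules. The operator $1\otimes N$ is a $\Lambda$-linear chain map of degree $-2q$, natural in $X$.

\begin{lem}\label{lem:shamash}
Let $M$ be a $\Lambda$-module and $X\to M$ a quasi-isomorphism of dg $\cB$-modules. Assume that $X$ is non-negatively graded and that its terms are finitely generated free $B$-modules. Then $F(X)$ is a free resolution of $M$ over $\Lambda$.
\end{lem}

\begin{proof}
The theorem of Shamash and Eisenbud \cite[Theorem 7.2]{Ei} starts from a free resolution over $P$ of a module annihilated by a regular sequence, together with a system of higher homotopies for this sequence. It states that reduction modulo the sequence, tensored with $\Gamma$ and twisted by the homotopies, is again a resolution. Here $X$ is free over $P$, and the $\epsilon_{z_i}$ form such a system, with all higher terms zero. The resulting complex is $F(X)$, which is therefore a resolution of $M$. Each homogeneous part of $\Gamma$ is filtered by trivial $KE$-modules. Hence the terms of $F(X)$ are iterated extensions of free $\Lambda$-modules, and so are free.
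\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
(i) Let $C$ be the complex $tO\hookrightarrow O$ in degrees $1$ and $0$. For $f\in tO$, let $\rho_f$ be the map of degree $1$ on $C$ given by multiplication $f:O\to tO$. Let $C'=K\Pi\otimes_K\wed(e_1,\dots,e_c)$ be the Koszul complex on $\gamma_1-1,\dots,\gamma_c-1$.

Put $X=C\otimes_KC'$, with $O$ acting on $C$ and $\Pi$ acting diagonally. This is a resolution of $K$ by finitely generated free $B$-modules. With the usual sign rule, set
\[
 \epsilon_{z_0}=\rho_s\otimes1,\qquad
 \epsilon_{z_i}=1\otimes(\gamma_i-1)^{p-1}e_i-\rho_{sw_i}\otimes1\quad(i\ge1).
\]
These operators are $O$-linear, anticommute and have square zero. We have $d\epsilon_{z_i}+\epsilon_{z_i}d=z_i$, because $\gamma_i^p$ acts trivially on $C$. Moreover $\gamma_j\rho_f\gamma_j^{-1}=\rho_{g_j(f)}$, which gives $\gamma_j\epsilon_v=\epsilon_{g_j(v)}\gamma_j$. So $X$ is a dg $\cB$-module, and $F=F(X)$ is a free resolution of $K$ over $\Lambda$.

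Consider the complex $T=F/tF$ of free $KE$-modules. The space $C/tC$ is the sum of two trivial $KE$-modules, in degrees $0$ and $1$. The differential of $C$ induces zero on it, and by (c) so do $\rho_s$ and all $\rho_{sw_i}$. Therefore $T=T'\oplus T'[1]$, where
\[
 T'=\big(KE\otimes_K\wed(e_1,\dots,e_c)\big)\otimes_K\Gamma
\]
has the diagonal action of $E$ and the differential
\begin{equation}\label{eq:T}
 \sum_{j=1}^c\big(y_je_j^*\otimes1+y_j^{p-1}e_j\otimes x_j\big).
\end{equation}
Homogeneous invariant linear forms on $T'$ correspond to homogeneous $KE$-linear maps $KE\otimes_K\wed(e_1,\dots,e_c)\to S$. This identifies the complex $\Hom_{KE}(T',K)$ with $Y(S)$. Since $\Hom_\Lambda(F,K)=\Hom_{KE}(T,K)$, we obtain the isomorphisms in (i). Multiplication by $N$ corresponds to composition with the chain map $1\otimes N$ of $F$, and we let $\nu$ be the class of this map.

(ii) Let $Z\to\Lambda$ be a non-negatively graded semifree resolution of the dg $(\cB\otimes_K\Lambda^{\op})$-module $\Lambda$. As $B\otimes_K\Lambda^{\op}$ is noetherian, we may take its terms to be finitely generated. By Lemma~\ref{lem:shamash} and its proof, $F(Z)$ is a free bimodule resolution of $\Lambda$. So $1\otimes N$ defines a class in $\Ext^{2q}_{\Lambda^e}(\Lambda,\Lambda)$.

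The dg $\cB$-module $Z\otimes_\Lambda K$ is a semifree resolution of $K$. Hence there is a morphism $Z\otimes_\Lambda K\to X$ lifting the identity of $K$. It induces a comparison map of free resolutions
\[
 F(Z)\otimes_\Lambda K=F(Z\otimes_\Lambda K)\longrightarrow F
\]
which commutes with $1\otimes N$. So our class is mapped to $\nu$.

(iii) Let $T_{<m}$ be the quotient of $T$ obtained by replacing $\Gamma$ with the graded dual of $S_{<m}$. It is a complex of free $KE$-modules, and $Y(S_{<m})$ is a direct summand of $\Hom_{KE}(T_{<m},K)$.

The variable $x_0$ does not occur in \eqref{eq:T}. So, as a complex of vector spaces, $T'=\bigoplus_{k\ge0}W[2k]$, where $W$ is the tensor product of the minimal resolutions of $K$ over the algebras $K[y_j]/(y_j^p)$. It follows that $H_i(T)$ is one-dimensional for all $i\ge0$. It also follows that $H_i(T)\to H_i(T_{<m})$ is bijective for $i<2m$, and that $H_i(T_{<m})=0$ for $i\ge2m$.

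Let $F'$ be the part in degrees less than $2m$ of a minimal resolution of $K$, and let $F'\to F$ be the restriction of a comparison map. The composite
\[
 F'/tF'\to T\to T_{<m}
\]
is bijective on $H_i$ for $i<2m-1$ and surjective on $H_{2m-1}$. Since $\Omega^{2m}K\cong K$, the Euler characteristic of $F'$ is zero. As $F'$ consists of free modules, the same is true for $F'/tF'$. This forces $\dim H_{2m-1}(F'/tF')=1$. Thus the composite is a quasi-isomorphism between non-negatively graded complexes of free $KE$-modules, and hence a homotopy equivalence. As $F'/tF'$ is finite-dimensional, (iii) follows.
\end{proof}

\section{Complexity and period of the crossed products}\label{sec:period}

Our goal here is the following proposition.

\begin{prop}\label{prop:period}
Let $\Lambda$ be associated with data {\rm(a)--(c)}. Then $\Lambda$ has complexity $1+\dfc D$. If $\dfc D=0$, then both $\Lambda$ and its simple module are periodic of period $2q$.
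\end{prop}

We compute the cohomology of the complexes $Y$ fibre by fibre, using the following standard fact.

\begin{lem}\label{lem:support}
Let $Y$ be a finitely generated free module over a polynomial ring over $K$, with a linear endomorphism of square zero. A maximal ideal $\mathfrak m$ belongs to the support of $H(Y)$ if and only if $H(Y/\mathfrak mY)\ne0$.
\end{lem}

\begin{proof}
Localize at $\mathfrak m$. If $a\in\mathfrak m$ acts injectively on $Y$, then the long exact sequence and Nakayama's lemma show that $H(Y)=0$ if and only if $H(Y/aY)=0$. Apply this successively to a regular sequence generating $\mathfrak m$.
\end{proof}

For $\xi\in K^c$, put $\ell_\xi=\sum_j\xi_j^{1/p}y_j\in KE$. For a finite-dimensional $KE$-module $M$, let $Y_\xi(M)$ denote $Y(M)$ with each $x_j$ acting as the scalar $\xi_j$. If an operator $\ell$ on $M$ satisfies $\ell^p=0$, we say that $M$ is \emph{$\ell$-free} when all Jordan blocks of $\ell$ have size $p$. The next lemma is a form of the theorem of Avrunin and Scott \cite{AS}.

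\begin{lem}\label{lem:fibre}
Let $M$ be a non-zero finite-dimensional $KE$-module. Then $Y_\xi(M)$ is exact if and only if $M$ is $\ell_\xi$-free.
\end{lem}

\begin{proof}
The cone of a nilpotent endomorphism of a complex is exact if and only if the complex is exact. This settles the case $\xi=0$, in which both conditions fail.

Let $\xi\ne0$, and regard the $y_j$ as polynomial variables acting on $M$. The differential has the form $\sum(u_jy_j+u_j^*b_j)$, with polynomials $b_j$ satisfying $\sum y_jb_j=\ell_\xi^p$. For a polynomial $h$ and $j\ne k$, conjugation by $1+hu_j^*u_k^*$ adds $h(y_ku_j^*-y_ju_k^*)$ to the differential. The syzygies of $y_1,\dots,y_c$ are generated by the Koszul relations. So, up to isomorphism, the complex depends only on the polynomial $\sum y_jb_j$.

After a linear change of the $y_j$ and the dual change of the $u_j$, we may therefore assume that $y_1=\ell_\xi$, $b_1=\ell_\xi^{p-1}$, and $b_j=0$ for $j>1$. Then $Y_\xi(M)$ arises from the $2$-periodic complex
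\[
 \cdots\to M\xrightarrow{\ \ell_\xi\ }M\xrightarrow{\ell_\xi^{p-1}}M\to\cdots
\]
by taking successively the cones of $y_2,\dots,y_c$. This periodic complex is exact precisely when $M$ is $\ell_\xi$-free.
\end{proof}

We also use the following well-known fact about shifted cyclic subgroups.
\begin{enumerate}
\item[$(*)$] Let $\ell$ lie in the radical of $L=K[Z_1,\dots,Z_k]/(Z_1^p,\dots,Z_k^p)$. Then $L$ is $\ell$-free if and only if $\ell\notin\rad^2L$.
\end{enumerate}
One implication is a change of variables. The other follows from \cite[Proposition 2.2]{FP}, which says that, for commuting operators $\alpha,\beta,\gamma$ with zero $p$-th powers, $\alpha$-freeness is equivalent to $(\alpha+\beta\gamma)$-freeness.

The polynomial $N$ is monic in $x_0$, so $S$ is free of rank $q$ over the polynomial ring $S'=K[x_1,\dots,x_c,N]$.

\begin{lem}\label{lem:variety}
The support of the $S'$-module $H(Y(S))$ is $\Xi\times K$, where
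\[
 \Xi=\bigcup_{U\text{ \rm rational}}\{\xi\in U: D(\xi,U)=0\}.
\]
\end{lem}

\begin{proof}
Fix a point $(\xi,b)\in K^c\times K$. After the substitution $x_i=\xi_i$ for $i\ge1$, an element $g\in E$ acts on $K[x_0]$ by the translation $x_0\mapsto x_0+D(\xi,g)$. Let $E_\xi$ be the kernel of $D(\xi,-):E\to K$. Put $\bar E=E/E_\xi$ and $n=\prod_{g\in\bar E}g(x_0)$. The fibre of $S$ at $(\xi,b)$ is
\[
 M=K[x_0]/(n^{|E_\xi|}-b).
\]
Evaluation on the finite group $D(\xi,E)\subseteq K$ identifies the polynomials of degree less than $|\bar E|$ with the regular representation of $\bar E$. Since $n$ is invariant and monic of degree $|\bar E|$, the module $M$ is a direct sum of $|E_\xi|$ copies of $K\bar E$.

By Lemmas \ref{lem:support} and \ref{lem:fibre} and $(*)$, the point $(\xi,b)$ is in the support if and only if $\ell_\xi$ maps to zero in $\rad K\bar E/\rad^2K\bar E=\bar E\otimes_{\bF_p}K$. This means that the vector $(\xi_j^{1/p})_j$ lies in the subspace of $K^c$ spanned by $E_\xi$. That subspace is rational, so the condition is equivalent to $\xi$ lying in it. Finally, it is the largest rational subspace $U$ with $D(\xi,U)=0$, so it contains $\xi$ exactly when $\xi\in\Xi$.
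\end{proof}

\begin{lem}\label{lem:lower}
For $m=p^{c-1}$, the space $H(Y(S_{<m}))$ is infinite-dimensional.
\end{lem}

\begin{proof}
It is a finitely generated graded module over $K[x_1,\dots,x_c]$, so it suffices to find a point $\xi\ne0$ in its support. The fibre of $S_{<m}$ at $\xi$ is the space $M$ of polynomials in $x_0$ of degree less than $m$.

The Hasse derivatives $\partial^{(i)}$ with $i<m$ span an algebra $L$ of operators on $M$, and
\[
 L=K[Z_0,\dots,Z_{c-2}]/(Z_0^p,\dots,Z_{c-2}^p),\qquad Z_k=\partial^{(p^k)} .
\]
The module $M$ is free over $L$ on the generator $x_0^{m-1}$, because $\binom{m-1}{i}=(-1)^i$ in $K$. Translation by $d\in K$ is the operator $\sum_id^i\partial^{(i)}$, which is congruent to $1+\sum_kd^{p^k}Z_k$ modulo $\rad^2L$. Writing $\xi_j=a_j^p$, we find that $\ell_\xi$ acts on $M$ as an element of $L$ congruent to
\[
 \sum_{k=0}^{c-2}\Big(\sum_{j}a_j\Big(\sum_id_{ij}a_i^p\Big)^{p^k}\Big)Z_k
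\]
modulo $\rad^2L$. The coefficients of the $Z_k$ are $c-1$ homogeneous polynomials of positive degree in $a_1,\dots,a_c$, so they have a common zero $a\ne0$. The corresponding point $\xi$ is in the support, by $(*)$ and Lemmas \ref{lem:support} and \ref{lem:fibre}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:period}]
By Proposition~\ref{prop:res}(i), the complexity of $\Lambda$ is the Krull dimension of the finitely generated graded $S'$-module $H(Y(S))$. By Lemma~\ref{lem:variety} it equals $1+\dfc D$.

Assume that $\dfc D=0$, that is, $\Xi=\{0\}$. The kernel and cokernel of $N$ on $H(Y(S))$ are then supported at the origin, so they are finite-dimensional. Hence the product with $\nu$ is bijective in all large degrees. The groups $\Ext^i_\Lambda(K,K)$ are all non-zero, since $\Lambda$ is local and not simple. So $\nu\ne0$, and $\nu$ is represented by a surjection $\Omega^{2q}K\to K$. Its kernel $M$ satisfies $\Ext^i_\Lambda(M,K)=0$ for large $i$. Thus $M$ has finite projective dimension, and so is free. But $M$ lies in the radical of a free module, so $M=0$ by comparison of Loewy lengths. Therefore $\Omega^{2q}K\cong K$.

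The period of $K$ divides $2q$, and it is even by Proposition~\ref{prop:twist}(iii). If it were smaller than $2q$, it would divide $2p^{c-1}$. This is excluded by Proposition~\ref{prop:res}(iii) and Lemma~\ref{lem:lower}. So $K$ has period $2q$.

Finally, by Proposition~\ref{prop:res}(ii) and \eqref{eq:syz}, there is a bimodule homomorphism $\Omega^{2q}_{\Lambda^e}(\Lambda)\to\Lambda$ which remains non-zero after applying $-\otimes_\Lambda K$. Both bimodules are free of rank one on the right, so it is an isomorphism. Hence $\Lambda$ has period $2q$ as well.
\end{proof}

\section{Proofs of the main results}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\sigma$ be as in Proposition~\ref{prop:twist}. If $\dim\Lambda=2$, then $J^2=0$, so $\sigma^2=1$ and $\Lambda$ is periodic. Otherwise $n$ is even and $\sigma$ is the identity on $J/J^2$. It is then the identity on every $J^i/J^{i+1}$, so the linear map $\sigma-1$ is nilpotent. For large $k$ we obtain $\sigma^{p^k}-1=(\sigma-1)^{p^k}=0$. Hence $\Lambda$ is periodic, and its period is a multiple of $n$ dividing $np^k$.
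\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{prop:two}, the first assertion follows once we show that $\Omega^{2m}_{A^e}(A)\cong A$. Grade $A$ by $\deg x=m$ and $\deg y=m+1$. The minimal bimodule resolution is graded, so we may take $\omega$ homogeneous in Proposition~\ref{prop:twist}. Then $\sigma$ preserves degrees and is the identity on $J/J^2$. The ideal $J^2$ lives in degrees at least $2m>m+1$, so $\sigma$ fixes $x$ and $y$. Thus $\sigma=1$.

Let $K$ have characteristic $0$. For $K[x]/(x^2)$ we have $\Omega K\cong K$ and $\sigma(x)=-x$. This automorphism is not inner, so the algebra has period $2$. Every other periodic local algebra has even period, by Proposition~\ref{prop:twist}(iii). The periods $2m$ with $m\ge2$ are attained by the algebras $A(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Part (i) was proved in Section~\ref{sec:crossed}. Parts (ii) and (iii) follow from Lemma~\ref{lem:explicit} and Proposition~\ref{prop:period}, since a periodic local algebra has complexity one. For (iv), note that there are only finitely many rational subspaces, and that non-degeneracy on a given subspace is a non-empty open condition on $D$.
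\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $Q$ be a finite quiver. Choose $e,k\ge1$ such that $Q$ has at most $r=p^e+1$ vertices, and at most $k$ arrows with any given source and target. Let $G\subseteq K^*$ be the cyclic group of order $r$. We put $c=kr$, and index the basis of $E$ and the coordinates of $K^c$ by the pairs $(a,h)$ with $1\le a\le k$ and $h\in G$. The group $G$ permutes these pairs by multiplication on the second entry. We construct data (a)--(c) which are compatible with this action and satisfy $\dfc D=0$.

We begin with the form. For a character $\chi:G\to K^*$, put $l_{a,\chi}(\xi)=\sum_h\chi(h)\xi_{a,h}$. These linear forms are a basis of the dual of $K^c$. For any scalars $\mu_{a,\chi}$, the form
\[
 D(\xi,\eta)=\sum_{a,\chi}\mu_{a,\chi}\,l_{a,\chi}(\xi)\,l_{a,\chi^{-1}}(\eta)
\]
is $G$-invariant. If $\eta\in\bF_p^c$, then $l_{a,\chi^{-1}}(\eta)=l_{a,\chi}(\eta)^{p^e}$, because $p^e\equiv-1\pmod r$.

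Let $U\ne0$ be a rational subspace, with a basis contained in $\bF_p^c$. Let $\Delta_I$ run over the maximal minors of the matrix of values of the $l_{a,\chi}$ on this basis. They are not all zero. By the Cauchy--Binet formula, the Gram determinant of $D$ on $U$ equals
\[
 \sum_I\Delta_I^{1+p^e}\prod_{(a,\chi)\in I}\mu_{a,\chi},
\]
which is a non-zero polynomial in the $\mu_{a,\chi}$. Since $K$ is infinite, we can choose these scalars so that $\dfc D=0$.

Next we construct the action. Let $G$ act on $K((x))$ by $h(x)=hx$. Choose distinct positive integers $n_{a,j}$, for $1\le a\le k$ and $0\le j<r$, which are prime to $p$ and satisfy $n_{a,j}\equiv j\pmod r$. Put
\[
 \varphi_{a,h}=\sum_{j=0}^{r-1}(hx)^{-n_{a,j}} .
\]
These elements are linearly independent, by the Vandermonde determinant. So every non-trivial $\bF_p$-linear combination of them has a pole of order prime to $p$, and is not of the form $f^p-f$ with $f\in K((x))$. By Artin--Schreier theory, adjoining elements $v_i$ with $v_i^p-v_i=\varphi_i$, for all pairs $i=(a,h)$, gives a Galois extension of $K((x))$ with group $E$, where $g_j(v_i)=v_i+\delta_{ij}$.

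The action of $G$ extends to this field by $h(v_i)=v_{hi}$, and then $hg_ih^{-1}=g_{hi}$. The valuation ring of the field has the form $O=K[[t]]$, and is stable under $E$ and $G$. The elements $w_i=\sum_jd_{ij}v_j$ satisfy (b), and $h(w_i)=w_{hi}$ because $D$ is $G$-invariant. A sufficiently high power $s$ of $x^r$ satisfies (c) and is fixed by $G$.

The associated algebra $\Lambda$ is periodic, by Proposition~\ref{prop:period}. The group $G$ acts on $B$ with $h(\gamma_i)=\gamma_{hi}$. It fixes $z_0$ and permutes the other $z_i$, so it acts on $\Lambda$. Since $G$ is abelian of order prime to $p$, the skew group algebra $\Lambda'=\Lambda\rtimes G$ is the finite Galois covering of $\Lambda$ defined by the grading by the characters of $G$. Dugas \cite{Du} proved that a finite Galois covering of an algebra is periodic if and only if the algebra is periodic. Hence $\Lambda'$ is periodic.

Finally, $t\Lambda'$ is a nilpotent ideal and $\Lambda'/t\Lambda'=KE\rtimes G$. The $G$-module $\rad KE/\rad^2KE$ is a sum of $k$ copies of the regular representation. So $KE\rtimes G$ is basic, and its Gabriel quiver has $r$ vertices, with $k$ arrows for each choice of source and target. In particular, $\Lambda'$ is basic and connected. This quiver contains $Q$, so the algebra with radical square zero and quiver $Q$ is a quotient of $\Lambda'$.
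\end{proof}

\end{document}
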